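\documentclass[twocolumn,aps]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Optimal and exactly single-mode squeezed pulses\\ from single-pass parametric deamplification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best squeezing available from one pass through a pulsed type-II
waveguide amplifier is derived at arbitrary gain, for an undepleted pump
and negligible group-velocity dispersion. The squeezing parameters obey
$\prod_k\cosh^2r_k=e^W$, where $W$ is the pair number given by first-order
perturbation theory. The resulting limit is reached by a pump field,
given in closed form, that puts all the squeezing into one pulse shape
chosen at will, such as that of a femtosecond local oscillator. A pump
pulse of fixed shape cannot reach the limit, whatever the poling, but a
hyperbolic secant comes within about 6 dB of it. The best squeezing in
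decibels thus grows linearly with the pump energy. The work is
theoretical.
\end{abstract}

\maketitle

Quantum protocols with continuous variables \cite{Braunstein} are
usually written for one squeezed mode per light pulse. A source for
cryptography, teleportation or computation should therefore deliver
strong squeezing, and deliver it in a single mode that a local
oscillator (LO) can match.

Single-pass parametric amplifiers have served this purpose since the
work of Slusher \textit{et al.} \cite{Slusher}. Wenger, Tualle-Brouri and
Grangier \cite{Wenger} observed 1.87 dB of squeezing on individual 150 fs
pulses. With longer pulses and a specially matched LO, 5.8 dB \cite{Kim}
and 5.88 dB \cite{Amari} have been measured, and about 15 dB has been
inferred inside a waveguide \cite{Terrasson}. Waveguides \cite{Anderson}
suppress gain-induced diffraction \cite{LaPorta}, but still squeeze many
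temporal modes \cite{Wasilewski}. A design that is single-mode at low gain
\cite{Grice} becomes distorted and multimode as the gain rises, because of
time ordering \cite{Christ,Quesada14}. The best remedies we know are
approximate. They use several stages \cite{Reddy,Houde}, numerical
optimisation, with Schmidt numbers near 1.02 \cite{Houde0}, or very high
gain, with a computed purity of 0.999 near 85 dB \cite{Kumar26}.

In this Letter, we solve the problem exactly within the usual model of a
type-II waveguide amplifier. Let $r_1\ge r_2\ge\dots$ be the squeezing
parameters of the signal-idler mode pairs. Let $W$ be the pair number
predicted by first-order perturbation theory, which is proportional to the
pump energy. For every pump shape, poling pattern and gain, we show that
\begin{equation}
\prod_k\cosh^2r_k=e^{W}. \label{sum}
\end{equation}
In shot-noise units, the variance seen by any LO is therefore at least
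\begin{equation}
\sigma(W)=\left(e^{W/2}-\sqrt{e^W-1}\right)^2 . \label{limit}
\end{equation}
We then find all the pump fields that reach this limit. They give a
Schmidt number of exactly 1, in a single pass, for any prescribed pulse
shape and squeezing level. Finally, we determine when an ordinary pump
pulse can follow the same exponential law, and we extend the limit to a
lossy guide.

To our knowledge, neither this limit nor an exactly single-mode
travelling-wave squeezer at finite gain has been given before. The method
owes much to soliton theory. Equations (\ref{dirac}) below are the
nonstationary Dirac system, for which finite-rank solutions and
determinant formulas are familiar \cite{Nizhnik,Kaup,Fokas}.
Equation~(\ref{sum}) is a trace formula of that kind, and our pump fields
are such finite-rank solutions. We prove both directly. The growing
solution used for the hyperbolic secant pump goes back to
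Ref.~\cite{Sukhorukov}.

The scope of these results should be clear from the start. We report no
measurement, so the experimental records quoted above stand. Signal and
idler must have different group velocities, which excludes the degenerate
type-I crystal of Ref.~\cite{Wenger}. Schemes that retime signal and
idler between several passes are not subject to Eq.~(\ref{limit}).

The scheme is the following. Signal and idler share a carrier frequency
and occupy two orthogonally polarised modes of a waveguide. Their inverse
group velocities are $k_s'$ and $k_i'$, with $D=k_i'-k_s'>0$. For a
classical pump, without loss or group-velocity dispersion, the photon-flux
amplitudes obey \cite{Quesada20}
\begin{equation}
(\partial_z+k_s'\partial_t)a=\kappa b^\dagger,\qquad
(\partial_z+k_i'\partial_t)b=\kappa a^\dagger .
\end{equation}
The coupling $\kappa(z,t)$ is the local pump field times the nonlinear
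coefficient, and may be any square-integrable function. We put
$x=t-k_s'z$ and $y=k_i'z-t$, so that $x+y=Dz$. With $c=b^\dagger$ and
$q=\kappa/D$,
\begin{equation}
\partial_ya=qc,\qquad \partial_xc=q^*a . \label{dirac}
\end{equation}
To first order the pair amplitude is $q(x,y)$, whence
\begin{equation}
W=\|q\|^2=\frac1D\iint|\kappa|^2\,dz\,dt ,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. We call the pump \textit{ordinary}
when $\kappa=\gamma\chi(z)p(\tau)$, with $\tau=t-k_p'z$. Here $p$ is a
pulse of energy $E=\|p\|^2$, $|\chi|\le1$ describes the poling, and
$\gamma$ is a constant of the guide. For a length $L$ one then has
$W\le wL$, where $w=\gamma^2E/D$.

Equations (\ref{dirac}) are linear and can be solved for classical fields.
They define an invertible map $S$ from $(a_{\rm in},c_{\rm in})$ to
$(a_{\rm out},c_{\rm out})$, with blocks $S_{jk}$, which conserves
$\|a\|^2-\|c\|^2$. In the Bloch-Messiah reduction
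\cite{Christ,Quesada20}, the nontrivial singular values of $S$, $S_{22}$
and $S_{12}$ are $e^{\pm r_k}$, $\cosh r_k$ and $\sinh r_k$. The vacuum is
turned into a state proportional to
$\exp(\iint Z\,a^\dagger b^\dagger)|0\rangle$, where
$Z=S_{12}S_{22}^{-1}$ has the kernel
\begin{equation}
Z(x,y)=\sum_k\tanh r_k\,f_k(x)g_k(y). \label{schmidt}
\end{equation}
The orthonormal families $f_k$ and $g_k$ are the output pulse shapes.

By definition, $a_{\rm out}=Zc_{\rm out}$ when $a_{\rm in}=0$. We
therefore iterate Eqs.~(\ref{dirac}) in the form
\begin{equation}
a=a_{\rm in}+\int_{-\infty}^y\!qc\,dy',\quad
c=c_{\rm out}-\int_x^\infty\! q^*a\,dx' . \label{integral}
\end{equation}
This gives $Z=\sum_{n\ge0}(-1)^nZ_n$, with $Z_0=q$ and
\begin{equation}
Z_n(x,y)=\int\prod_{j=0}^nq(x_j,y_j)\prod_{j=1}^nq^*(x_{j-1},y_j),
\label{series}
\end{equation}
integrated over $x_0>\dots>x_n=x$ and $y=y_0<\dots<y_n$.

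A product of $m$ factors $q$ is symmetric in its $m$ points, so ordering
the points reduces its norm by at least $\sqrt{m!}$. The Cauchy-Schwarz
inequality between the two products in Eq.~(\ref{series}) then gives
$\|Z_n\|\le W^{n+1/2}/\sqrt{n!(n+1)!}$. The series thus converges at any
gain, as do the analogous series for the other scattering kernels. For two
couplings $q$ and $\tilde q$ of squared norm at most $W$, the difference
of the $m$-fold products is also symmetric, with norm at most
$mW^{(m-1)/2}\|q-\tilde q\|$. Hence
\begin{gather}
\|(Z-q)-(\tilde Z-\tilde q)\|\le\Lambda(W)\,\|q-\tilde q\|,\label{lip}\\
\Lambda(W)=\sum_{n\ge1}\frac{(2n+1)W^n}{\sqrt{n!(n+1)!}} .\nonumber
\end{gather}

To prove Eq.~(\ref{sum}), we show that
$\Phi=\ln\det(S_{22}^\dagger S_{22})=\sum_k\ln\cosh^2r_k$ is additive
along the guide. Cut the guide at $x+y=u$ into a first part $S'$ and a
second part $S''$. Then
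\begin{equation}
S_{22}=S_{22}''(1+Y''Z')S_{22}',\qquad Y''=(S_{22}'')^{-1}S_{21}''.
\end{equation}
Every point in Eq.~(\ref{series}) has coordinates at least $x$ and $y$, so
$Z'(x,y)$ vanishes for $x+y>u$. Similarly, $-Y''$ maps $a_{\rm in}$ to
$c_{\rm in}$ when $c_{\rm out}=0$. On iterating Eqs.~(\ref{integral}),
each term of $Y''(y,x)$ contains a factor $q^*(x,y')$ with $y'\le y$, so
$Y''(y,x)$ vanishes for $x+y<u$.

The kernel $(Y''Z')(y,y')$ is therefore zero unless $y>y'$. This operator
is of trace class, being a product of two Hilbert-Schmidt operators. Its
trace $\iint Y''(y,x)Z'(x,y)$ vanishes, and so do the traces of its
powers. Thus $\det(1+Y''Z')=1$. Since $\det(M^\dagger M)$ is
multiplicative in $M$, we obtain $\Phi=\Phi'+\Phi''$.

For weak coupling, Eq.~(\ref{lip}) with $\tilde q=0$ gives
$\Phi=\|Z\|^2+O(\|Z\|^4)=W+O(W^2)$. We now cut an arbitrary amplifier into
$m$ slices that each carry $W/m$. Additivity gives $\Phi=W+O(W^2/m)$, and
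$m\to\infty$ proves Eq.~(\ref{sum}). It follows that
\begin{equation}
e^{-2r_1}\ge\sigma(W),
\end{equation}
with equality if and only if $r_2=0$. The most strongly squeezed outputs
are exactly the single-mode ones. Cross-phase modulation by the pump does
not change this conclusion, because a local rephasing of $a$ and $c$
moves it into the phase of $q$.

We next construct the pump for any desired output (\ref{schmidt}) with
finitely many terms. Let $f(x)$ be the row vector with entries
$\tanh r_k\,f_k(x)$, and $g(y)$ the column vector with entries $g_k(y)$.
Define the matrices
\begin{equation}
F=\int_x^\infty\! f^\dagger f,\quad G=\int_y^\infty\! gg^\dagger,\quad
R=(1-GF)^{-1}.
\end{equation}
As $0\le F\le\tanh^2r_1$ and $0\le G\le1$, the matrix $R$ is bounded. We
claim that $q=fRg$ is the required coupling. For any square-integrable
$h(y)$, put $H=\int_{-\infty}^ygh$ and
\begin{equation}
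a=fRH,\qquad c=h-g^\dagger FRH . \label{sol}
\end{equation}
Using $1+FRG=R^\dagger$, one finds
\begin{equation}
\partial_yR=-Rgg^\dagger FR,\qquad
\partial_x(FR)=-R^\dagger f^\dagger fR ,
\end{equation}
so the fields (\ref{sol}) satisfy Eqs.~(\ref{dirac}). Their boundary
values are $a_{\rm in}=0$, $c_{\rm out}=h$ and $a_{\rm out}=f\int gh$.
Hence $Z=f(x)g(y)$, as claimed. For one mode pair with $r_1=r$, the
coupling is
\begin{equation}
q=\frac{\tanh r\;f_1(x)\,g_1(y)}
{1-\tanh^2r\int_x^\infty|f_1|^2\int_y^\infty|g_1|^2}. \label{opt}
\end{equation}
The numerator is the usual factorable design, and the denominator
compensates for time ordering to all orders. Direct integration gives
$W=\ln\cosh^2r$, in agreement with Eq.~(\ref{sum}). If $f_1$ and $g_1$
have a finite total duration $T_0$, the guide has the finite length
$2T_0/D$.

There are no other optimal couplings, because $Z$ determines $q$. Indeed,
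suppose that $Z=\tilde Z$. Cut the guide into finitely many slices, in
each of which $q$ and $\tilde q$ have squared norm at most $0.1$. By
Eq.~(\ref{series}), the values of $Z$ in the last slice depend only on the
coupling there. Since $\Lambda(0.1)<1$, Eq.~(\ref{lip}) forces
$q=\tilde q$ in that slice. Undoing this common slice leaves two equal
states, and the argument can be repeated.

It follows that an ordinary pump always gives $r_2>0$, both in a guide of
finite length and in an infinite guide with smooth $\chi$ and $p$. In a
finite guide, $f_1$ and $g_1$ in Eq.~(\ref{opt}) must have bounded
supports. The time during which $\kappa\ne0$ then shrinks to zero as $z$
approaches the end of the interaction, whereas for an ordinary pump this
time is fixed. In the smooth case, we note that Eq.~(\ref{opt}) obeys the
Liouville equation $\partial_x\partial_y\ln|q|=|q|^2$ wherever $q\ne0$.
With $\delta_j=k_j'-k_p'$, this reads
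\begin{equation}
(\ln|\chi|)''+\delta_s\delta_i(\ln|p|)''=\gamma^2|\chi|^2|p|^2 .
\end{equation}
Applying $\partial_z\partial_\tau$ gives $(|\chi|^2)'(|p|^2)'=0$. This is
impossible, since $|\chi|^2$ and $|p|^2$ are integrable and nonzero, so
each has a nonzero slope somewhere.

The optimal amplifier acts simply on a classical probe. Taking
$h=\cosh r\,g_1^*$ in Eq.~(\ref{sol}) shows that the input
$(0,g_{\rm in}^*)$ becomes $(\sinh r\,f_1,\cosh r\,g_1^*)$, where
\begin{equation}
g_{\rm in}(y)=\frac{g_1(y)}
{\cosh r\,\left(1-\tanh^2r\int_y^\infty|g_1|^2\right)} .
\end{equation}
Exchanging signal and idler defines $f_{\rm in}$ in the same way. The
probes $(f_{\rm in},\pm g_{\rm in}^*)$ therefore leave as
$e^{\pm r}(f_1,\pm g_1^*)$.

As an example, take the usual shape of a mode-locked laser pulse,
$f_1(x)=g_1(x)=(2T)^{-1/2}\,{\rm sech}[(x-d)/T]$, with
$d=(T/2)\ln\cosh r$. Equation~(\ref{opt}) becomes
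\begin{equation}
\kappa=\frac{D}{T}\,
\frac{\sinh r}{\cosh r\,\cosh(2\bar t/T)+\cosh(Dz/T)},
\end{equation}
where $\bar t=t-(k_s'+k_i')z/2$. The input modes are the same functions
with $d$ replaced by $-d$. Apart from a delay between its two
polarisations, the laser pulse is thus amplified or deamplified without
any change of shape. The two power gains have a product of 1 at every pump
level, compared with $2.51\times0.53\simeq1.33$ in Ref.~\cite{Wenger}.

The price is a pump whose shape changes along the guide. One way to supply
it is a beam that crosses the guide at an angle, so that each $z$ is lit
by a different part of the beam, prepared by a space-time pulse shaper
\cite{Feurer}. Structured pumps have recently been proposed for shaping
photon pairs \cite{Montenegro}. In such a geometry $W$ counts only the
pump light that overlaps the guide. The design is stable against errors:
by Eq.~(\ref{lip}), an error $\delta q$ moves $Z$ from a rank-one kernel
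by at most $(1+\Lambda)\|\delta q\|$, so that
$\sum_{k\ge2}\tanh^2r_k\le(1+\Lambda)^2\|\delta q\|^2$.

Although it is never optimal, an ordinary pump can follow the exponential
law $\sigma\simeq e^{-W}/4$. Suppose that its group velocity lies between
the other two, $\delta_s<0<\delta_i$, and that the poling is uniform.
Choose
\begin{equation}
\kappa=\frac{\sqrt{|\delta_s\delta_i|}}{T_p}\,{\rm sech}\frac{\tau}{T_p},
\qquad T_p=\frac{2|\delta_s\delta_i|}{\gamma^2E},\label{sech}
\end{equation}
which has energy $E$ and $W=wL$. Using
$1\pm\tanh\theta=e^{\pm\theta}\,{\rm sech}\,\theta$, one checks that
\begin{equation}
v_j=|\delta_j|^{-1/2}\,e^{wz/2}\,e^{\delta_j\tau/(DT_p)}\,
{\rm sech}\frac{\tau}{T_p}
\end{equation}
gives a solution $(a,c)=(v_s,v_i)$. Its energy grows by the factor $e^W$,
so that
\begin{equation}
\tfrac14e^{-W}\le\sigma(W)\le e^{-2r_1}\le e^{-W}.
\end{equation}
At given $E$ and $L$, no pulse shaping or poling can improve on the pump
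(\ref{sech}) by more than 6.03 dB. Moreover, Eq.~(\ref{sum}) gives
$\prod_{k\ge2}\cosh^2r_k\le4$. All the unwanted modes together hold at
most three pairs on average, however high the gain.

The condition on the group velocities is necessary. Let $\varphi(x,y)$ be
nondecreasing in both variables, with
$\partial_x\varphi\,\partial_y\varphi\ge|q|^2$.
Equations~(\ref{dirac}) give
\begin{equation}
\partial_y(e^{-2\varphi}|a|^2)+\partial_x(e^{-2\varphi}|c|^2)\le0 ,
\end{equation}
and integration yields $r_1\le\sup\varphi-\inf\varphi$. If $\delta_s\ge0$,
then $\delta_i\ge D$ and we may take
\begin{equation}
\varphi=\sqrt W\left(\int_{-\infty}^z\frac{|\chi|^2}{\|\chi\|^2}
+\int_{-\infty}^\tau\frac{|p|^2}{E}\right).
\end{equation}
The case $\delta_i\le0$ follows by reversing $\tau$. In both cases
$r_1\le2\sqrt W$, whereas the pump (\ref{sech}) gives $r_1\ge W/2$. This
is consistent with the numerical finding \cite{Kumar26} that purification
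is rapid when the pump has the intermediate velocity.

The factorable design $q=\sqrt W f_1(x)g_1(y)$ is also limited to
$r_1\le2\sqrt W$. To see this, take $\varphi=\sqrt W(\xi-\zeta)$, with
$\xi=\int_{-\infty}^x|f_1|^2$ and $\zeta=\int_y^\infty|g_1|^2$. For this
design the iteration of Eqs.~(\ref{dirac}) sums to
$S_{12}=q\,I_0(2\sqrt{W\xi\zeta})$, where $I_0$ is the modified Bessel
function. Hence
\begin{equation}
\sinh^2r_1\le\|S_{12}\|^2=\sum_{n\ge0}\binom{2n}{n}
\frac{W^{n+1}}{[(n+1)!]^2}.
\end{equation}
At $W=5$ the sum is below 87, which allows at most 25.5 dB, whereas
Eq.~(\ref{opt}) gives 27.7 dB. The sum first departs from $e^W-1$ at order
$W^4$. At moderate gain, the main benefit of Eq.~(\ref{opt}) is the exact
control of the mode.

We now turn to homodyne detection, with vacuum at the input and one
quadrature value recorded per pulse. An LO with normalised components
$\ell=(\ell_s,\ell_i^*)$ sees the variance
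$\|S^\dagger\ell\|^2\ge e^{-2r_1}$, which proves the limit (\ref{limit}).
For the coupling (\ref{opt}), equality holds with
$\ell=(f_1,-g_1^*)/\sqrt2$. If $g_1$ is the mirror image of $f_1$, signal
and idler have the same shape in time. Once a birefringent plate has
removed their delay, the optimal LO is a single laser pulse polarised at
$45^\circ$. All orthogonal pulse shapes are in the vacuum state, so an
error in the LO shape acts purely as a loss. With an overall detection
efficiency $\eta$, the measured variance is
\begin{equation}
V=1-\eta+\eta\,\sigma(W). \label{V}
\end{equation}

Table~\ref{tab} lists some values. To fix the scale, take cosine pulses
with $T_0=300$ fs (150 fs FWHM) and $D=0.3$ ps/mm, as is typical of
type-II KTP. The guide is then 2 mm long. A dispersion of order
100 fs$^2$/mm amounts to 200 fs$^2$, which is small compared with the
squared pulse duration.

\begin{table}[t]
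\caption{Squeezing in dB calculated from Eq.~(\ref{V}). The efficiency
$\eta=0.76$ is that of Ref.~\cite{Wenger}. The values of $W$ and the other
efficiencies are assumed.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$W$ & $\eta=1$ & $\eta=0.95$ & $\eta=0.76$\\
\hline
1 & 9.4 & 8.0 & 4.9\\
2 & 14.4 & 10.7 & 5.7\\
3 & 18.9 & 12.1 & 6.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

Propagation loss can also be included, if signal and idler have the same
power loss coefficient $\alpha$. Let $S(s)$ be the lossless map for the
last length $s$ of the guide. Adding the vacuum noise that enters at each
point gives the output variance
\begin{equation}
V_0=e^{-\alpha L}\|S(L)^\dagger\ell\|^2
+\alpha\int_0^Le^{-\alpha s}\|S(s)^\dagger\ell\|^2ds .
\end{equation}
For an ordinary pump, $\|S(s)^\dagger\ell\|^2\ge\sigma(ws)$. Since
$\sigma$ is decreasing, every length, poling, pump shape and LO obeys
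\begin{equation}
V_0\ge\alpha\int_0^\infty e^{-\alpha s}\sigma(ws)\,ds .
\end{equation}
The substitution $W=\ln\cosh^2r$ gives $\int_0^\infty\sigma\,dW=2\ln2-1$,
so this floor is close to $0.39\,\alpha/w$ when $\alpha\ll w$. Conversely,
take the pump (\ref{sech}), assumed unattenuated, and
$\ell\propto(v_s,-v_i)$. Conservation of $\|a\|^2-\|c\|^2$ means
$S^\dagger JS=J$ with $J={\rm diag}(1,-1)$, which gives
$\|S(s)^\dagger\ell\|^2=e^{-ws}$. In a long guide $V_0$ then tends to
$\alpha/(\alpha+w)$, about 4.1 dB above the floor.

In conclusion, the squeezing produced by one pass through a type-II
waveguide amplifier obeys an exact sum rule, which sets a sharp limit at
every gain. The couplings that reach this limit have all been found. They
deliver squeezed pulses in exactly one temporal mode, which can be that of
an unshaped femtosecond LO, as pulse-by-pulse quantum protocols require.
Their experimental realisation remains to be carried out.

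\end{document}
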